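\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ms}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On Finite Time Singularity of the Viscous Hou--Lei Model without Body Force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the model of Hou and Lei, obtained by deleting the convection term from the reformulated 3D axisymmetric Navier--Stokes equations. We keep the full viscosity in both equations and apply no body force. We prove that, in a half space with a rotating wall, the model develops a finite time singularity from smooth initial data of finite energy. For any given $m$, the angular velocity of the wall is arbitrarily small in $C^m$ through the singular time, and the energy stays bounded. The singularity is asymptotically self-similar. The velocity and the circulation both become unbounded, and the latter is impossible when convection is present. The proof rests on exact self-similar solutions of the inviscid model whose scaling exponent is arbitrarily close to the energy-critical value $2/5$. The case of a wall at rest is not settled here.
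\end{abstract}

\section{Introduction}

The formation of singularities in 3D incompressible flows is a central problem in partial differential equations. Blowup from smooth axisymmetric data is now known for the Euler equations, both with a boundary \cite{CH} and in the whole space \cite{SWZ}. For the Navier--Stokes equations, blowup has recently been obtained with a smooth body force \cite{OAI,LR}. It is natural to ask whether a fluid nonlinearity can overcome viscosity when no force acts inside the fluid, and what part convection plays in this competition.

Hou and Li \cite{HL08} discovered that convection can cancel vortex stretching in an exact 1D reduction. To isolate this effect in three dimensions, Hou and Lei \cite{HL09} proposed the model
\begin{equation}\label{model}
\begin{cases}
\partial_tu=\nu\Delta u+2u\,\partial_z\psi,\\
\partial_t\omega=\nu\Delta\omega+\partial_z(u^2),\\
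-\Delta\psi=\omega,
\end{cases}
\qquad \Delta=\partial_r^2+\frac3r\partial_r+\partial_z^2 .
\end{equation}
Here $(u,\omega,\psi)=(u^\theta,\omega^\theta,\psi^\theta)/r$. Replacing $\partial_t$ by the material derivative gives the axisymmetric Navier--Stokes equations. The model has their scaling, their energy identity and an analogue of their partial regularity theory \cite{HL09,HL09b}. The computations in \cite{HL09} suggested that it blows up even when $\nu>0$, and that convection destroys the singularity.

Hou, Shi and Wang \cite{HSW} proved blowup in a rectangular domain with a Robin boundary condition. Hou, Lei, Wang and Zou \cite{HLWZ} treated bounded and exterior axisymmetric domains, and Hou and Lei \cite{HL12} considered a layer with an energy-conserving boundary condition. The blowup results in these papers all assume that the equation for $u$ has no viscosity. Hou, Jin and Liu \cite{HJL} observed numerically a self-similar singularity traveling along the axis in inviscid models with weak convection. Viscous blowup for a related 1D model was proved in \cite{HW}.

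In this paper, we prove that \eqref{model} with $\nu>0$ develops a finite time singularity in a half space. The equations hold exactly inside the fluid. The only external action is an arbitrarily weak rotation of a small part of the wall.

The obstacle is quantitative. A singularity with amplitude $u\sim(T-t)^{-1}$ and length scale $(T-t)^{1/a}$ dominates viscosity when $a>2$, whereas bounded energy forces $a\le5/2$. The solution must therefore carry its energy to small scales with little loss. Our analysis has three ingredients. The first is a construction of inviscid profiles with $a$ close to $5/2$. We prescribe the integral of $u^2$ along each ray of a narrow cone, and an algebraic identity for the Biot--Savart kernel confines $u^2$ to a thin layer around a hyperboloid. The second is a density lemma, which shows that the wall can generate the very small swirl into which this layer advances. The third is a factorization of $u$, which lets us restore viscosity by estimates in $W^{1,p}$ alone.

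Two general ideas are borrowed. Schauder's theorem was used to find blowup profiles by Huang, Qin, Wang and Wei \cite{HQWW}. Treating viscosity as a decaying perturbation, while adjusting finitely many unstable modes, follows Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}.

Section 2 contains the statements. We construct the profiles in Section 3 and prove viscous blowup in Section 4. Section 5 supplies two lemmas on the heat equation.

\section{Main Results}

As in \cite{HLWZ}, we regard $\Delta$ as the Laplacian of $\R^5$. We write $x=(x',z)\in\R^4\times\R$, $r=|x'|$ and $\jp x=(1+|x|^2)^{1/2}$. All unknowns are radial in $x'$. On $\Omega=\{z>0\}$ we impose
\begin{equation}\label{bc}
\psi=\omega=0,\qquad u=b(t,r)\qquad\text{on } z=0 .
\end{equation}
Thus the wall is impermeable, exerts no radial stress, and rotates with angular velocity $b$. The energy $E=\int_\Omega(u^2+2|\nabla\psi|^2)\,dx$ satisfies
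\begin{equation}\label{energy}
\frac{dE}{dt}+2\nu\int_\Omega(|\nabla u|^2+2\omega^2)\,dx=-2\nu\int_{z=0}b\,\partial_zu\,dx' .
\end{equation}
The same computation for a difference shows that smooth finite energy solutions are unique while $u$ and $\partial_z\psi$ remain bounded.

\begin{thm}\label{main}
Let $\nu>0$, $m\in\mathbb N$ and $0<\eps<1/100$. There exist $T>0$, $a\in(\frac52-\eps,\frac52)$, a function $b\in C^m([0,\infty)\times\R^4)$, and a finite energy solution of \eqref{model}, \eqref{bc}, smooth on $[0,T)\times\overline\Omega$, with the following properties.

(A) We have $\|b\|_{C^m}\le\eps$, and $b=0$ unless $t<T$ and $r\le\eps\sqrt{T-t}$.

(B) For all $t<T$,
\[
E(t)+2\nu\int_0^t\!\!\int_\Omega(|\nabla u|^2+2\omega^2)\le E(0)+\eps .
\]

(C) Let $L=(a\nu(T-t))^{1/a}$. There are nonzero continuous functions $U,V$ such that, uniformly in $y\in\Omega$ as $t\to T$,
\[
2\nu^{-1}L^au(t,Ly)\to U(y),\qquad 4\nu^{-1}L^a(\partial_z\psi)(t,Ly)\to V(y).
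\]
In particular, for some $c>0$ and all $t$ near $T$,
\begin{equation}\label{rates}
\|u^\theta\|_{L^\infty}\ge c(T-t)^{-1+1/a},\qquad \|ru^\theta\|_{L^\infty}\ge c(T-t)^{-1+2/a}.
\end{equation}
\end{thm}

\begin{rem}\rm
For the axisymmetric Navier--Stokes equations, $ru^\theta$ obeys the maximum principle and is bounded by its initial and boundary values. By \eqref{rates}, convection therefore rules out a singularity of this kind.

Theorem \ref{main} falls short of the original question of \cite{HL09}, which concerns homogeneous boundary conditions. Our $b$ is nonzero, and at $(t,r)=(T,0)$ we obtain any prescribed finite number of derivatives rather than $C^\infty$ regularity. We do not claim that the singularity is stable.
\end{rem}

We now describe the profiles. Let $G=c_0|x|^{-3}$, with $c_0=1/(8\pi^2)$, be the fundamental solution of $-\Delta$. Let $P=\partial_z^2\Delta^{-1}$, so that $-Pf=\partial_z^2G*f$. For $v=4\partial_z\psi$, the model in $\R^5$ gives
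\begin{equation}\label{uv}
\partial_tu=\nu\Delta u+\tfrac12vu,\qquad \partial_tv=\nu\Delta v-P(4u^2).
\end{equation}
Put $L=(a(T-t))^{1/a}$, $y=x/L$ and $D=y\cdot\nabla$. Then $(2u,v)=L^{-a}(U,V)(y)$ solves \eqref{uv} with $\nu=0$ if
\begin{equation}\label{prof}
(a+D)U=\tfrac12VU,\qquad (a+D)V=-P(U^2).
\end{equation}

Near the origin, $U$ will be asymptotic to a homogeneous function. The next lemma describes the homogeneous functions that the wall can generate. Fix an integer $n\ge11$ and let $I=[n+\frac14,n+\frac34]$. Let $\mathcal B$ be the space of smooth radial functions on $\R^4$ supported in $|x'|\le\eps$. Let $\mathcal G$ be the space of continuous functions on $S^4$ that depend only on $z$ and are odd, with the maximum norm. We extend them to be homogeneous of degree zero.

\begin{lem}\label{wall}
For $B\in\mathcal B$ and $k\in I$ there is a function $H(x,\tau)$, smooth on $\{z\ge0,\ \tau\ge0\}\setminus\{(0,0)\}$, such that $H(\ell x,\ell^2\tau)=\ell^kH(x,\tau)$ for $\ell>0$ and
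\[
\partial_\tau H+\Delta H=0,\qquad H|_{z=0}=\tau^{k/2}B(x'/\sqrt\tau),\qquad H(x,0)=|x|^kg_{B,k}(x).
\]
The function $g_{B,k}\in\mathcal G$ is smooth, linear in $B$ and continuous in $k$. For each $k$, the set $\{g_{B,k}:B\in\mathcal B\}$ is dense in $\mathcal G$.
\end{lem}

The proof is deferred to Section 5. This density is the only reason that we need $b\neq0$.

\begin{thm}\label{profile}
There exist $a$ with $|a-\frac52|<\eps$, $k\in I$, $B\in\mathcal B$, and a solution $(U,V)\in C^n(\R^5)$ of \eqref{prof}, smooth away from the origin, of the form
\[
U=|y|^kg_{B,k}\,e^{\bar w/2}\not\equiv0,\qquad D\bar w=V-V(0),\qquad V(0)=2a+2k .
\]
The functions $V$ and $\bar w$ are even in $z$. Moreover, $V\in W^{3,100}(\R^5)$, the function $\bar w+V(0)\log\jp y$ is bounded, and
\begin{equation}\label{decay}
|\nabla^{j+1}\bar w|\le C\jp y^{-j-1},\qquad|\nabla^j(U^2)|\le C\jp y^{-2a},\qquad j=0,1,2.
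\end{equation}
\end{thm}

Throughout the paper, $p=100$.

\section{Self-Similar Profiles of the Inviscid Model}

\noindent{\bf Proof of Theorem \ref{profile}.}
In this section $y=(y',z)$ and $r=|y'|$. Along a ray from the origin we use $s=\log|y|$, so that $D=\partial_s$, and we set
\[
D^{-1}f(y)=\int_0^1f(ty)\frac{dt}t,\qquad (a+D)^{-1}f(y)=\int_0^1t^{a-1}f(ty)\,dt .
\]
Let $\delta>0$ be small, and define
\begin{gather*}
\lambda=\delta^{9/4},\qquad \xi=\frac{y'}z,\qquad \varsigma=\frac{r^2}{|y|^2},\qquad\zeta=\frac{z^2-r^2-1}2,\\
\mathcal C=\{z>0,\ |\xi|\le\delta\},\qquad\Sigma=\{y\in\mathcal C:|\zeta|\le\lambda\},\\
\mu(\xi)=10(n+3)\,\delta^{-4}(1-|\xi|^2/\delta^2)_+,\qquad\mathcal E(y)=\delta\min(|y|^4,|y|^{-4}).
\end{gather*}
The notation $\int_\Sigma f\,ds$ means integration over the part of a ray lying in $\Sigma$. We seek a solution with $\int_\Sigma U^2ds\approx\mu$, and with $U^2\le\mathcal E$ outside $\pm\Sigma$.

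Let $\mathcal K$ be the set of pairs $(W,a)$, with $W$ radial in $y'$ and even in $z$, such that
\begin{gather*}
|W|\le\delta^{-5}\jp y^{-2},\qquad [W]_{C^{1/2}}\le\delta^{-10},\\
|W(0)-2n-6|\le\tfrac14,\qquad|a-\tfrac52|\le\delta^{1/4}.
\end{gather*}
This is a nonempty compact convex subset of $C_0(\R^5)\times\R$. In Steps 1--4, the constants $c,C$ may depend on $n$, but not on $\delta$ or on the point of $\mathcal K$.

\medskip\noindent{\it Step 1. An equation along rays.}
Given $(W,a)\in\mathcal K$, put
\[
k=\tfrac12W(0)-a\in I,\qquad Q=|y|^{2k}\exp D^{-1}(W-W(0)).
\]
Then $DQ=(W-2a)Q$ and $Q\le C_\delta\min(|y|^{2k},|y|^{-2a})$. Define $g_*\in\mathcal G$ to be $(\mu/\int_\Sigma Q\,ds)^{1/2}$ on $\mathcal C$ and zero on the rest of $\{z\geq0\}$. It depends continuously on $(W,a)$.

By Lemma \ref{wall}, each point of $\mathcal K$ has a neighborhood on which a single $B$ makes $g_{B,k}$ as close to $g_*$ as we wish. A finite partition of unity gives a continuous map $(W,a)\mapsto B$, with values in a finite dimensional subspace of $\mathcal B$, such that $g=g_{B,k}$ satisfies
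\begin{equation}\label{approx}
|g^2-g_*^2|\,Q\le\mathcal E .
\end{equation}
On each ray we solve
\begin{equation}\label{ray}
\begin{gathered}
\widehat R=g^2Q\exp(-\varsigma D^{-1}M),\qquad M=(a+D)^{-1}R,\\
R=\widehat R\ \text{ on }\pm\Sigma,\qquad R=\min(\widehat R,\mathcal E)\ \text{ elsewhere}.
\end{gathered}
\end{equation}
This is a Volterra equation for $R\geq0$, with Lipschitz constant $Cg^2Q$ integrable in $s$. It has a unique solution, which depends continuously on $(W,a)$.

By \eqref{approx}, $\int_\Sigma g^2Q\,ds=\mu+O(\delta)$. Since $|D\log Q|\le2\delta^{-5}$ and $\lambda\geq\delta^5$, it follows that
\begin{equation}\label{Rbound}
0\le R\le C\delta^{-9}.
\end{equation}
Write $M=M_++M_-+M_0$ for the contributions of $\Sigma$, of $-\Sigma$ and of their complement. Then $M_+$ is supported in $\mathcal C\cap\{z\ge\frac12\}$, and
\begin{equation}\label{Mbound}
M_+\le C\delta^{-4}|y|^{-a},\qquad M_0\le C\delta\min(|y|^4,|y|^{-a}).
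\end{equation}
On $\Sigma$ we have $\varsigma D^{-1}M\le C\delta^2\delta^{-4}\lambda=C\delta^{1/4}$. Hence
\begin{equation}\label{mass}
\int_\Sigma R\,ds=(1+O(\delta^{1/4}))\mu+O(\delta).
\end{equation}

Introduce on $\Sigma$ the measure
\[
d\ms=z^{-2}R\,dy=z^3R\,ds\,d\xi .
\]
Its total mass $|\ms|$ lies between $c$ and $C$, and its $\xi$-marginal has density at most $C\delta^{-4}$. If $y\in\mathcal C$, $|\zeta|\le\delta$ and $\bar y\in\Sigma$, then $c|\xi-\bar\xi|\le|y-\bar y|\le4\delta$. For such $y$ we obtain
\begin{equation}\label{A}
4^{-3}\le A(y):=\frac{\delta^3}{|\ms|}\int\frac{d\ms(\bar y)}{|y-\bar y|^3}\le C_0,
\end{equation}
with $C_0\geq1$ independent of $\delta$. Fix $c_1=3\cdot4^{-5}$ and $\eta=c_1/C_0$. With $\zeta_{\rm av}=|\ms|^{-1}\int\zeta\,d\ms$, define
\begin{equation}\label{map}
V=-PM,\qquad W'=V+\varsigma M,\qquad a'=\tfrac52+\eta\delta^{-2}\zeta_{\rm av}.
\end{equation}

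\medskip\noindent{\it Step 2. The map $(W,a)\mapsto(W',a')$ has a fixed point.}
We first show that $W'$ has one more derivative than $M$. Let $\vartheta=z/|y|$, and let $\mathcal Y=(1-\vartheta^2)\partial_\vartheta$, which is a smooth vector field on $S^4$. On functions radial in $y'$,
\begin{align*}
|y|^2\partial_z^2&=(\vartheta(D-1)+\mathcal Y)(\vartheta D+\mathcal Y),\\
|y|^2\varsigma\Delta&=\varsigma(D^2+3D)+\mathcal Y^2-2\vartheta\mathcal Y .
\end{align*}
Thus $\mathcal Y^2M$ cancels in $\Delta W'=\Delta(\varsigma M)-\partial_z^2M$. Every remaining second order term contains $DM=R-aM$. Therefore
\begin{equation}\label{gain}
\Delta W'=|y|^{-2}(\mathcal D_1R+\mathcal D_2M),
\end{equation}
where $\mathcal D_1,\mathcal D_2$ are dilation invariant first order operators with coefficients smooth away from the origin. Since $R$ and $M$ are $O(|y|^4)$ at the origin, the identity holds in distributions on $\R^5$, with the right side written in divergence form.

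Let $\mathcal A=\{\frac14<|y|<2\}$ and $\varrho\ge1$. The Calder\'on--Zygmund inequality, \eqref{Rbound}, \eqref{Mbound} and interior estimates for \eqref{gain} give
\begin{equation}\label{Wbound}
\|W'(\varrho\,\cdot)\|_{L^p(\mathcal A)}\le C\delta^{-4}\varrho^{-a},\qquad\|W'(\varrho\,\cdot)\|_{W^{1,p}(\mathcal A)}\le C\delta^{-9}\varrho^{-a}.
\end{equation}
Since $\int M|y|^{-5}dy\le C$, they also give
\begin{equation}\label{Worigin}
\|W'\|_{W^{1,p}(|y|<1/3)}\le C .
\end{equation}
The first two conditions defining $\mathcal K$ now follow from Morrey's inequality and
\begin{equation}\label{GN}
\|f\|_{L^\infty}\le C\|f\|_{L^p}^{19/20}\|f\|_{W^{1,p}}^{1/20}.
\end{equation}
In $\mathcal C$ we have $\partial_z^2G=12c_0z^{-5}(1+O(\delta^2))$ and $\int M_+ds=a^{-1}\int_\Sigma R\,ds$. Using \eqref{mass} and $\int_{\R^4}(1-|\xi|^2)_+d\xi=\pi^2/6$, we get
\[
W'(0)=\int M\,\partial_z^2G\,dy=\frac{24c_0}a\int\mu\,d\xi+O(\delta^{1/4})=2n+6+O(\delta^{1/4}).
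\]
Finally, $|a'-\frac52|\le\delta^{-2}\lambda=\delta^{1/4}$. So the map sends $\mathcal K$ into itself. Dominated convergence shows that $a'$ and $W'\in L^p$ depend continuously on $(W,a)$. As $\mathcal K$ is compact, the map is continuous in the uniform topology too. Schauder's theorem gives a fixed point.

At this fixed point, $V=W-\varsigma M$ is continuous on $\mathcal C$, and
\begin{equation}\label{transport}
D\widehat R=(V-2a)\widehat R .
\end{equation}
We must show that $\widehat R\le\mathcal E$ outside $\pm\Sigma$. Outside $\pm\mathcal C$ this follows from \eqref{approx}. By symmetry it remains to consider $\mathcal C\setminus\Sigma$.

\medskip\noindent{\it Step 3. A formula for $V$ in the cone.}
We claim that, for $y\in\mathcal C$ with $|y|\ge\frac14$,
\begin{equation}\label{key}
V(y)=V_\ms(y)+O(\delta^{-5/2}|y|^{-2}),
\end{equation}
where
\begin{equation}\label{Vm}
V_\ms(y)=c_0\int\Big[-\frac{3(\zeta-\bar\zeta)}{|y-\bar y|^5}+\frac{5/2-a}{|y-\bar y|^3}+\frac{3(z-\bar z)^2}{|y-\bar y|^5}\Big]d\ms(\bar y)
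\end{equation}
and $\bar\zeta=\zeta(\bar y)$.

Let $D'=y'\cdot\nabla_{y'}$ and $R_+=R\mathbf 1_\Sigma$. Applying $z\partial_zM_+=R_+-(a+D')M_+$ twice, we obtain
\begin{equation}\label{twice}
\partial_z^2M_+=z^{-2}(z\partial_z-D'-1-a)R_++z^{-2}(a+D')(a+1+D')M_+ .
\end{equation}
After integration by parts, the Newtonian potential of the first term is
\[
\int\big[\bar z\,\partial_zG-\bar y'\cdot\nabla_{y'}G+(4-a)G\big](y-\bar y)\,d\ms(\bar y).
\]
This equals $V_\ms$, because
\[
\bar z(z-\bar z)-\bar y'\cdot(y'-\bar y')=\zeta-\bar\zeta-(z-\bar z)^2+\tfrac12|y-\bar y|^2 .
\]

The second term in \eqref{twice} is a linear combination of
\[
\partial_i\partial_j(y_iy_jz^{-2}M_+),\qquad\partial_i(y_iz^{-2}M_+),\qquad z^{-2}M_+\qquad(i,j\le4).
\]
Recall that $|y'|\le\delta z$ on $\mathcal C$. For the potential of the first expression we use the Calder\'on--Zygmund inequality. For the other two we use
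\[
\int_{\mathcal C}|y-\bar y|^{j-5}|\bar y|^{-a-j}d\bar y\le C\delta^j|y|^{-a},\qquad j=1,2 .
\]
After dilation by $\varrho\geq1$, each potential has $L^p$ norm at most $C\delta^{-2}\varrho^{-a}$ on $\mathcal A'=\mathcal A\cap\{z>|y|/2\}$. By \eqref{Mbound}, the same is true of $PM_-$, $PM_0$ and $\varsigma M$. Hence
\[
\|(W-V_\ms)(\varrho\,\cdot)\|_{L^p(\mathcal A')}\le C\delta^{-2}\varrho^{-a}.
\]
The corresponding $W^{1,p}$ norm is at most $C\delta^{-9}\varrho^{-a}$. Indeed, we have \eqref{Wbound}, and $V_\ms$ is a sum of convolutions of $G$ and $\nabla G$ with functions supported in $\Sigma$ and bounded by $C\delta^{-9}$. Now \eqref{GN} bounds $W-V_\ms$ by $C\delta^{-47/20}|y|^{-a}$. Since $\varsigma M\le C\delta^{-2}|y|^{-a}$, this proves \eqref{key}.

\medskip\noindent{\it Step 4. Confinement to the layer.}
First let $y\in\mathcal C$ with $|\zeta|\le\delta$. For $\bar y\in\Sigma$ we have $|z-\bar z|\le C(|\zeta|+\lambda+\delta|y-\bar y|)$. The last term in \eqref{Vm} therefore contributes at most
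\[
C\delta^{-4}\int_{|\bar\xi|\le\delta}\min\Big\{1,\ \delta^2+\frac{(|\zeta|+\lambda)^2}{|\xi-\bar\xi|^2}\Big\}\frac{d\bar\xi}{|\xi-\bar\xi|^3}\le C\delta^{-4}(|\zeta|+\lambda).
\]
Define
\[
J(y)=-c_0\int\Big(\frac3{|y-\bar y|^5}-\frac{c_1}{\delta^5}\Big)(\zeta-\bar\zeta)\,d\ms(\bar y).
\]
The kernel in parentheses is symmetric and nonnegative. From \eqref{key} and the formula for $a$ in \eqref{map},
\[
V=J-c_0|\ms|\delta^{-5}\big[c_1\zeta-(c_1-\eta A)\zeta_{\rm av}\big]+O(\delta^{-5/2}+\delta^{-4}|\zeta|).
\]
Let $\iota=4^{-3}/(2C_0)$. By \eqref{A}, $0\le c_1-\eta A\le(1-2\iota)c_1$. Also $|\zeta_{\rm av}|\le\lambda$, and $\delta^{-5}\lambda=\delta^{-11/4}$ is much larger than $\delta^{-5/2}$. For some $c_2>0$ we conclude that
\begin{equation}\label{restore}
\pm(V-J)\le-c_2\delta^{-5}|\zeta|\qquad\text{if }(1-\iota)\lambda\le\pm\zeta\le\delta .
\end{equation}

Fix one of the two signs, put $N=c_2\delta^{-5}\lambda/2$, and use the test function
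\[
\phi=\Big(\exp\big[\tfrac N3(\pm\zeta-(1-\iota)\lambda)\big]-1\Big)_+ .
\]
We integrate $D(\phi z^3R)$ over $\Sigma$ with respect to $ds\,d\xi$. Since $\phi$ vanishes on the face $\zeta=\mp\lambda$, \eqref{transport} gives
\[
0\le\pm\int\big[D\phi+(V-2a+3)\phi\big]\,d\ms .
\]
The function $\pm\phi$ is nondecreasing in $\zeta$, so symmetrization in $y,\bar y$ gives $\pm\int J\phi\,d\ms\le0$. The double integral converges absolutely because $R$ is bounded. Moreover $|D\phi|\le\frac N2(\phi+1)$, since $D\zeta=1+2\zeta$. On the support of $\phi$, the right side of \eqref{restore} is at most $-N-3$. It follows that
\[
0\le\int\Big[\frac N2(\phi+1)-N\phi\Big]d\ms ,
\]
that is, $\int\phi\,d\ms\le|\ms|$. As $N\lambda=c_2\delta^{-1/2}/2$, we obtain
\[
\ms\{|\zeta|\ge(1-\iota/2)\lambda\}\le Ce^{-c\delta^{-1/2}} .
\]

Now suppose that $(1-\iota/2)\lambda\le\pm\zeta\le\delta$. Only the set just estimated can contribute positively to $\pm J(y)$. The inequality $\int|y-\bar y|^{-4}f\,d\bar y\le C\|f\|_{L^\infty}^{4/5}\|f\|_{L^1}^{1/5}$ and \eqref{Rbound} give $\pm J\le1$. Thus $\pm(V-2a)\le-c\delta^{-5}|\zeta|$. Integrating \eqref{transport} away from $|\zeta|=(1-\iota/2)\lambda$, we find
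\begin{equation}\label{near}
\widehat R\le C\delta^{-9}\exp(-c\delta^{-5}\zeta^2)\qquad\text{if }\lambda\le|\zeta|\le\delta .
\end{equation}

If $\pm\zeta\ge\delta$ and $|y|\ge\frac14$, the first term of \eqref{Vm} still has the favorable sign. Hence
\[
\pm V\le C\operatorname{dist}(y,\Sigma)^{-3}+C\delta^{-5/2}|y|^{-2}.
\]
The integral of the right side with respect to $s$, over this part of a ray, is at most $C\delta^{-5/2}$. On the other hand, \eqref{near} gives $\widehat R\le e^{-c\delta^{-3}}$ at $|\zeta|=\delta$. For $|y|\le\frac14$, \eqref{Worigin} gives $V-2a=2k+O(|y|^{1/2})$. Therefore
\begin{equation}\label{far}
\widehat R\le e^{-c\delta^{-3}}\min(|y|^{2k},|y|^{-2a})\qquad\text{if }|\zeta|\ge\delta .
\end{equation}
For small $\delta$, \eqref{near} and \eqref{far} imply $\widehat R\le\mathcal E$ in $\mathcal C\setminus\Sigma$. We fix such a $\delta$, with $\delta^{1/4}<\eps$. Then $R=\widehat R$ everywhere. Set
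\[
\bar w=D^{-1}(V-V(0)),\qquad U=|y|^kg\,e^{\bar w/2}.
\]
We have $U^2=R\not\equiv0$. Since $P$ commutes with $D$, the pair $(U,V)$ solves \eqref{prof}.

\medskip\noindent{\it Step 5. Regularity.}
Suppose that, in $C^{j,1/2}(\mathcal A)$,
\begin{equation}\label{induct}
\begin{aligned}
W(\varrho\,\cdot)-W(0)&=O(\varrho^{1/2})&&\text{for }\varrho\le1,\\
W(\varrho\,\cdot)&=O(\varrho^{-2})&&\text{for }\varrho\ge1 .
\end{aligned}
\end{equation}
This holds for $j=0$ by Step 2. Regard the angle as a parameter in the Volterra equation
\[
\bar w=D^{-1}(W-W(0))-\varsigma D^{-1}(a+D)^{-1}(|y|^{2k}g^2e^{\bar w}).
\]
Since $R\le C\min(|y|^{2k},|y|^{-2a})$ is integrable in $s$, Gronwall's inequality applies to the derivatives and differences of this equation. It shows that $\bar w(\varrho\,\cdot)+V(0)\log^+\varrho$ is bounded in $C^{j,1/2}(\mathcal A)$. In that norm,
\[
R(\varrho\,\cdot)=O(\min(\varrho^{2k},\varrho^{-2a})),\qquad M(\varrho\,\cdot)=O(\min(\varrho^{2k},\varrho^{-a})).
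\]
Schauder estimates for \eqref{gain} then give \eqref{induct} with $j+1$. All these bounds therefore hold for every $j$. In particular, $M$ and $V=-PM$ belong to $W^{2n,p}(\R^5)$, so that $V,\bar w\in C^{2n-1}$. This gives the remaining assertions of Theorem \ref{profile}. \qed

\section{Finite Time Singularity of the Viscous Model}

The change of variables $(u,\psi)\mapsto\nu(u,\psi)(\nu t,x)$ reduces Theorem \ref{main} to $\nu=1$. Take a profile from Theorem \ref{profile}; the required size of $n$ will be specified at the end. Constants may now depend on this profile. Write $R=U^2$ and
\[
\tau=T-t,\quad L=(a\tau)^{1/a}=e^{-\sigma},\quad y=x/L,\quad\nu_\sigma=e^{-(a-2)\sigma}.
\]
The time $t=0$ corresponds to a large value $\sigma_0$. We extend $u$ and $\psi$ oddly across the wall.

We look for $u$ in the form $2u=e^{w/2}h$, with $w$ even and $h$ odd. The first equation of \eqref{uv} holds in $\Omega$ provided that
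\begin{align}
\partial_tw&=\Delta w+v&&\text{in }\R^5,\label{weq}\\
\partial_th&=\Delta h+\nabla w\cdot\nabla h+\tfrac14|\nabla w|^2h&&\text{in }\Omega.\label{heq}
\end{align}
The factor $e^{w/2}$ carries the amplification, and $h$ carries the high order of vanishing at the origin. Put
\[
w=V(0)\sigma+\bar w(y)+\widetilde w(\sigma,y),\qquad v=L^{-a}\big(V(y)+\widetilde V(\sigma,y)\big).
\]
Then \eqref{weq} and the second equation of \eqref{uv} become
\begin{equation}\label{lin}
\begin{cases}
(\partial_\sigma+D-\nu_\sigma\Delta)\widetilde w=\widetilde V+F_1,\\
(\partial_\sigma+a+D-\nu_\sigma\Delta)\widetilde V=-P(R\widetilde w)+F_2,
\end{cases}
\end{equation}
where, with $h_0=|y|^kg_{B,k}$ and $\widehat h=L^{-k}h(t,Ly)$,
\begin{equation}\label{forcing}
\begin{gathered}
F_1=\nu_\sigma\Delta\bar w,\qquad F_2=\nu_\sigma\Delta V-P\mathcal N,\\
\mathcal N=R(e^{\widetilde w}-1-\widetilde w)+e^{\bar w+\widetilde w}(\widehat h^2-h_0^2).
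\end{gathered}
\end{equation}

Let $\beta=1-5/p$. Let $X$ be the reflexive space of pairs $f=(\widetilde w,\widetilde V)$, radial in $y'$ and even in $z$, with norm
\[
\|f\|_X=|\widetilde w(0)|+\|\nabla\widetilde w\|_{L^p}+\|\widetilde V\|_{W^{1,p}} .
\]
Morrey's inequality gives $|\widetilde w|\le C\jp y^\beta\|f\|_X$. Let $X_0$ consist of the pairs $(\widetilde w,\partial_z\varphi)\in X$ with $\widetilde w,\varphi\in C_c^\infty$. It is dense in $X$. For the first component this follows from Hardy's inequality. For the second, one removes the $z$-integral of a test function by subtracting a function spread over a long interval in $z$. For functions on $[\sigma_0,\infty)$ we use the norm
\[
\|f\|_Y=\sup_{\sigma\ge\sigma_0}\Big(e^{\gamma(\sigma-\sigma_0)}\|f\|_X+\|\widetilde w\|_{L^\infty}+\tau^{0.407}\|\nabla_x\widetilde w\|_{L^\infty}\Big).
\]

\begin{lem}\label{linear}
There exist $\gamma\in(0,1/100)$, a constant $C$, and a finite dimensional subspace $X_1\subset X_0$ such that the following holds for all large $\sigma_0$. To any even $V_*$ and $F=(F_1,F_2)$ one can assign linearly a solution $f$ of \eqref{lin} with $f(\sigma_0)\in(0,V_*)+X_1$ and
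\[
\|f\|_Y\le C\Big(\|V_*\|_{W^{1,p}}+\sup_{\sigma\ge\sigma_0}e^{\gamma(\sigma-\sigma_0)}\|F(\sigma)\|_{W^{1,p}}\Big).
\]
\end{lem}

\begin{proof}
Consider a $\sigma$-interval of integer length $\ell$. Return to physical variables, rescaled so that $L=1$ at the beginning of the interval. The homogeneous system becomes
\begin{equation}\label{phys}
\partial_tw=\nu'\Delta w+v,\qquad\partial_tv=\nu'\Delta v-P(\rho w),
\end{equation}
where $\rho=L^{-2a}R(x/L)$, $L^a=1-at$, and $\nu'$ is the initial value of $\nu_\sigma$. The coupling is bounded on $X$. So for fixed $\ell$ the solution operators are bounded, uniformly in $0\leq\nu'\le1$. Let $S(\ell)=S(1)^\ell$ be the solution operator in similarity variables for $\nu'=0$.

We claim that, if $\|f_j\|_X\le1$ and $f_j\rightharpoonup0$, then
\begin{equation}\label{ess}
\limsup_{j\to\infty}\|S(\ell)f_j\|_X\le Ce^{-\beta\ell},
\end{equation}
with $C$ independent of $\ell$. The corresponding functions $w_j(t)$ tend to zero locally uniformly. By \eqref{decay}, $\rho w_j$ and $w_j\nabla\rho$ tend to zero in $L^p$. Hence
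\[
\nabla w_j(t)=\nabla w_j(0)+t\nabla v_j(0)-\int_0^t(t-t')P(\rho\nabla w_j)(t')\,dt'+o(1)
\]
in $L^p$, where the argument $0$ refers to time. We iterate this equation. The commutator of $P$ with a continuous function vanishing at infinity is compact on $L^p$ \cite{U}. We may therefore move every factor $P$ to the left, at the cost of $o(1)$:
\[
\nabla w_j(t)=\sum_{i\ge0}(-P)^i\big[\alpha_i\nabla w_j(0)+\alpha_i'\nabla v_j(0)\big]+o(1).
\]
Here $\alpha_0=1$, $\alpha_0'=t$, and both sequences obey $\alpha_{i+1}=\int_0^t(t-t')\rho\,\alpha_i\,dt'$. For each $x\neq0$,
\[
\int_0^{1/a}\Big(\frac1a-t\Big)\rho(t,x)\,dt=\frac1a\int_0^\infty R(e^\sigma x)\,d\sigma\le C_R,
\]
with $C_R$ independent of $x$. Consequently $0\le\alpha_i,\alpha_i'\le C_R^i/i!$, and $\limsup\|\nabla w_j(t)\|_{L^p}\le C$ for all $t<1/a$. The equation for $v$ then gives
\[
\limsup\|\nabla v_j(t)\|_{L^p}\le CL^{-a},\qquad\limsup\|v_j(t)\|_{L^p}\le1 .
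\]
Passing to similarity variables multiplies these three norms by $L^\beta$, $L^{a+\beta}$ and $L^{a-5/p}$, respectively. This proves \eqref{ess}.

Since $X$ is reflexive, \eqref{ess} bounds the measure of noncompactness of $S(\ell)$ by $Ce^{-\beta\ell}$. The essential spectral radius of $S(1)$ is the limit of the $\ell$-th roots of these measures \cite{N}, so it is at most $e^{-\beta}$. Choose $\gamma\in(0,1/100)$ such that the circle of radius $e^{-\gamma}$ misses the spectrum. Let $\Pi$ be the finite rank spectral projection for the exterior of this circle. For some $\gamma_2<\gamma<\gamma_1$,
\[
\|S(\ell)(1-\Pi)\|\le Ce^{-\gamma_1\ell},\qquad\|(S(\ell)|_{\Pi X})^{-1}\|\le Ce^{\gamma_2\ell}.
\]
By density we can choose $X_1\subset X_0$ such that $\Pi:X_1\to\Pi X$ is bijective.

Next we restore viscosity. By \eqref{decay}, the map $(w,v)\mapsto[e^{\nu't\Delta},\rho]w$ from $X$ to $W^{1,p}$ has norm tending to zero as $\nu'\to0$, for fixed $\ell$. Applying $e^{\nu't\Delta}$ to an inviscid solution therefore solves \eqref{phys} up to an error that is small in operator norm. Also, $e^{\nu't\Delta}$ tends strongly to the identity on $X$, and its norm tends to one. Let $S_j$ be the viscous solution operator from $\sigma_0+j\ell$ to $\sigma_0+(j+1)\ell$. Since $\Pi$ has finite rank, we obtain
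\begin{equation}\label{close}
\sup_j\|S_j-S(\ell)\Pi\|\le Ce^{-\gamma_1\ell}+o(1)\qquad\text{as }\sigma_0\to\infty .
\end{equation}

Consider the recurrence $f_{j+1}=S(\ell)\Pi f_j+r_j$ with $f_0\in(0,V_*)+X_1$. It is solved by
\[
(1-\Pi)f_{j+1}=(1-\Pi)r_j,\qquad\Pi f_j=-\sum_{i\ge j}(S(\ell)|_{\Pi X})^{j-i-1}\Pi r_i ,
\]
where $\Pi f_0$ determines $f_0$. With $C$ independent of $\ell$, this solution satisfies
\[
\sup_je^{\gamma\ell j}\|f_j\|_X\le C\|V_*\|_{W^{1,p}}+Ce^{\gamma\ell}\sup_je^{\gamma\ell j}\|r_j\|_X .
\]
Fix $\ell$ large, and then take $\sigma_0$ large. By \eqref{close} and a Neumann series, the same estimate holds with $S_j$ in place of $S(\ell)\Pi$. Taking for $r_j$ the Duhamel integrals of $F$ gives the bound on the first term of $\|f\|_Y$.

In physical variables, $\widetilde w$ solves the heat equation with source $L^{-a}(\widetilde V+F_1)$. Since $dt=L^ad\sigma$, the maximum principle bounds $\|\widetilde w\|_{L^\infty}$. The gradient of the source is $O(\tau^{-1-\beta/a})$ in $L^p$. Up to the norm of the data, we thus have
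\[
\|\nabla_x\widetilde w\|_{L^\infty}\le C\tau^{-1/a}+C\int_\tau^\infty(s-\tau)^{-\frac5{2p}}s^{-1-\frac\beta a}ds\le C\tau^{-0.407},
\]
because $a\geq2.49$. This proves the lemma.
\end{proof}

The next lemma, proved in Section 5, will give us $h$. Set
\[
\theta=0.82,\quad q=k+1-\theta\in(n,n+1),\quad d=\min(1,|x|+\sqrt\tau),\quad\Lambda=d^2/\tau .
\]

\begin{lem}\label{heat}
Let $T\le1$. There is a linear right inverse $\mathcal H$ of $\partial_t-\Delta$ on $[0,T)\times\R^5$, preserving oddness in $z$ and radial symmetry in $x'$, with the following property. If $|F|\le d^{q-2}\Lambda^\theta\jp x^{-6}$, then
\[
\|\mathcal HF\|_*:=\sup\ \jp x^6d^{-q}\big(|\mathcal HF|+d\Lambda^{\frac12-\theta}|\nabla\mathcal HF|\big)\le C,
\]
where $C$ is independent of $T$.
\end{lem}

\noindent{\bf Proof of Theorem \ref{main}.}
{\it Step 1. Construction of the solution.}
Let $\|f\|_Y\le1$. Then
\[
|\nabla_xw|\le C\tau^{-0.407}\le CT^{0.003}d^{-\theta}\Lambda^{\theta/2}.
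\]
Let $H$ be given by Lemma \ref{wall}, extended oddly. Let $\chi\in C_c^\infty(\R^5)$ be radial and equal to one on $|x|\le1$. We seek $h=\chi H+\widetilde h$, where
\begin{equation}\label{hfix}
\widetilde h=\mathcal H\big([\Delta,\chi]H+\nabla w\cdot\nabla h+\tfrac14|\nabla w|^2h\big)
\end{equation}
and the derivatives inside the parentheses are taken in $z\neq0$. The commutator is bounded and has compact support in $|x|\ge1$. Since $\theta<1$ and $\Lambda\ge1$, the other two terms are bounded by
\[
CT^{0.003}(1+\|\widetilde h\|_*)\,d^{q-2}\Lambda^\theta\jp x^{-6}.
\]
For large $\sigma_0$, \eqref{hfix} thus has a unique solution. It satisfies $\|\widetilde h\|_*\le C$ and is a Lipschitz function of $f\in Y$. The function $h$ solves \eqref{heq}, and $h=H$ on the wall.

By homogeneity, $L^{-k}H(Ly,\tau)=H(y,\nu_\sigma/a)$. The function $1-\chi(Ly)$ is supported in $L|y|\ge1$. Furthermore, $d\le CL\jp y$ and $\Lambda\le CL^{2-a}\jp y^2$. Since
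\[
q-k-(a-2)(\theta-\tfrac12)\ge0.18-0.51\cdot0.32>\tfrac1{100},
\]
we obtain, for $z\neq0$,
\begin{equation}\label{hclose}
|\widehat h-h_0|+|\nabla_y(\widehat h-h_0)|\le Ce^{-\sigma/100}\jp y^{q}.
\end{equation}
Although $\widehat h$ jumps across the wall, its square is locally Lipschitz. Recall that $e^{\bar w}\le C\jp y^{-2a-2k}$. Combining \eqref{decay}, \eqref{forcing} and \eqref{hclose} gives
\[
\sup_{\sigma\geq\sigma_0}e^{\gamma(\sigma-\sigma_0)}\|F\|_{W^{1,p}}\le C\big(e^{-\sigma_0/100}+\|f\|_Y^2\big).
\]
The same estimates for differences give the Lipschitz constant $C(e^{-\sigma_0/100}+\eps_1)$ on the ball $\|f\|_Y\le\eps_1$.

Fix $\eps_1$ small. Choose an odd $\varphi\in C_c^\infty$ such that $V_*=\partial_z\varphi-V$ satisfies $\|V_*\|_{W^{1,p}}\le\eps_1^2$. For large $\sigma_0$, Lemma \ref{linear} and the contraction principle give a solution of \eqref{lin}, \eqref{forcing} in this ball.

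By the definition of $X_0$, we have $v|_{t=0}=4\partial_z\psi_0$ for an odd $\psi_0\in C_c^\infty(\R^5)$. Define $\psi$ by
\[
\partial_t\psi=\Delta\psi+\partial_zG*u^2,\qquad\psi|_{t=0}=\psi_0,
\]
and let $\omega=-\Delta\psi$. Since $u^2$ is even and Lipschitz, $\psi$ and $\omega$ are odd and continuous. Uniqueness for the heat equation gives $v=4\partial_z\psi$. We have therefore solved \eqref{model}, \eqref{bc} with
\begin{equation}\label{b}
b=\tfrac12a^{-1-k/a}\,\tau^{\kappa}\,e^{(w-V(0)\sigma)/2}\big|_{z=0}\,B(x'/\sqrt\tau),
\end{equation}
where $\kappa=k(\frac12-\frac1a)-1\ge\frac n{11}-1\geq0$. The bounds on $w$ and $h$ give $|u|\le C\tau^{-1}\jp x^{-6}$. Hence $u,\nabla\psi\in L^2$ for $t<T$. Property (C) follows from \eqref{hclose} and $\|f(\sigma)\|_X\to0$.

\medskip\noindent{\it Step 2. Regularity of the solution and of $b$.}
Let $\|\cdot\|_{j}$ be the norm of the parabolic Sobolev space $W_p^{2j,j}$ on $(T-2\tau,T-\tau)\times\Omega$. We claim that
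\begin{equation}\label{tame}
\|u\|_j+\|v\|_j\le C_j\tau^{-e_j}\qquad(0<\tau<T/4),
\end{equation}
where the exponents $e_j$ do not depend on $n$. This is true for $j=0$, and $|u|+|v|\le C/\tau$.

Assume \eqref{tame} for $j$. We use the $L^p$ estimates for the Dirichlet and Neumann problems in a half space \cite{LSU}, with cutoffs in time. On even functions, $P$ is $\partial_z^2$ composed with the inverse Neumann Laplacian, so it is bounded in $\|\cdot\|_j$. The Neumann problem for $v$ then gives \eqref{tame} for $\|v\|_{j+1}$.

On $|x|\le4\sqrt\tau$, the function $w-V(0)\sigma$ is bounded. It solves a Neumann problem with source $v-V(0)/(a\tau)$. Its $W_p^{2j+2,j+1}$ norm on $|x|\le2\sqrt\tau$ is therefore bounded by a power of $\tau^{-1}$ independent of $n$. Since $\kappa\ge0$, \eqref{b} shows that $b$ has an extension to $\Omega$ with a bound of the same kind. The Dirichlet problem for $u$, with source $vu/2$, completes the induction.

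The same argument shows that $u,v,w$, and then $\psi$, are smooth up to the wall for $0<t<T$. By Sobolev embedding and \eqref{b}, there is an exponent $e$, depending only on $m$, such that
\[
\sum_{|\alpha|\le m}|\partial_{t,x'}^\alpha b|+|b\,\partial_zu|\le C\tau^{\kappa-e}
\]
on the wall for small $\tau$. We choose $n$ at the outset so large that $\frac n{11}-1\ge e+1$. Then $b$, extended by zero for $t\ge T$, is of class $C^m$ across $t=T$. We now take as the new initial time a time sufficiently close to $T$. The new initial data are smooth and (A) holds. Property (B) follows from \eqref{energy}.

Finally, (B) and (C) imply that, for every $\varrho>0$,
\[
\limsup_{t\to T}L^{5-2a}\int_{\Omega\cap\{|y|<\varrho\}}U^2dy\le4(E(0)+\eps).
\]
This excludes $a>5/2$. It also excludes $a=5/2$, because $|U|\ge c|g_{B,k}||y|^{-a}$ for $|y|\ge1$. The proof of Theorem \ref{main} is complete. \qed

\section{Two Lemmas on the Heat Equation}

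Both proofs subtract Taylor polynomials scale by scale, a classical device; see \cite{B,H}. We count $x$ with degree one and $\tau$ with degree two.

\medskip\noindent{\bf Proof of Lemma \ref{wall}.}
Let $\Theta(x,t)$ be the heat kernel of $\R^5$, and let $K=-2\partial_z\Theta$. Choose $\phi\in C_c^\infty((1,4))$ with $\int_0^\infty\phi(\ell^{-2})\,d\ell/\ell=1$. Define
\[
Z(x,\tau)=\int_\tau^\infty\!\!\int_{\R^4}K(x-(\xi,0),s-\tau)\,\phi(s)s^{k/2}B(\xi/\sqrt s)\,d\xi\,ds .
\]
In $\Omega$, this solves $\partial_\tau Z+\Delta Z=0$ with boundary value $\phi(\tau)\tau^{k/2}B(x'/\sqrt\tau)$. It is smooth up to the boundary, vanishes for $\tau\ge4$, and decays rapidly in $x$ with all its derivatives. For $\tau<1$ the formula defines a smooth odd solution on all of $\R^5$.

Let $\mathcal TZ$ be the Taylor polynomial of $Z$ at $(0,0)$ of degree $n$. It is an odd solution of the same equation. Put
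\[
H(x,\tau)=\int_0^\infty\ell^k\,(Z-\mathcal TZ)(x/\ell,\tau/\ell^2)\,\frac{d\ell}\ell .
\]
On $|x|+\sqrt\tau=1$, the integrand and each of its derivatives are $O(\ell^{k-n})$ as $\ell\to0$ and $O(\ell^{k-n-1})$ as $\ell\to\infty$. Since $n<k<n+1$, all assertions except density follow.

A change of variables gives, for $|x|=1$,
\begin{gather*}
g_{B,k}(x)=\int_{\R^4}B(\xi)\,\Xi(x,\xi)\,d\xi,\\
\Xi(x,\xi)=\int_0^\infty t^{\frac k2+2}(1-\mathcal T)\big[K(x-\sqrt t(\xi,0),t)\big]dt ,
\end{gather*}
where $\mathcal T$ now acts in $x$. The kernel $\Xi$ is smooth in $\xi$, uniformly in $|x|=1$. Taking for $B$ the iterated Laplacians of an approximate identity, we see that the closure of $\{g_{B,k}\}$ contains $\Delta_\xi^j\Xi(x,0)$ for every $j\ge0$. Evaluating the integral in $t$ gives
\[
\Delta_\xi^j\Xi(x,0)=c_{j,k}\,\partial_z\Delta_{x'}^j|x|^{k+1+2j},
\]
where $c_{j,k}$ is a nonzero multiple of $\Gamma(-j-\frac{k+1}2)$. Write $\Delta_{x'}=\Delta-\partial_z^2$. On $S^4$, the function $\partial_z\Delta_{x'}^j|x|^{k+1+2j}$ is then seen to be an odd polynomial in $z$ with leading term
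\[
(-1)^j(k+1+2j)(k-1+2j)\cdots(k+1-2j)\,z^{2j+1}.
\]
The coefficient is nonzero because $k$ is not an integer. The closure therefore contains all odd polynomials in $z$, and the Weierstrass theorem finishes the proof. \qed

\medskip\noindent{\bf Proof of Lemma \ref{heat}.}
Extend $F$ by zero to $\tau>T$. For $\ell=1,\frac12,\frac14,\dots$, let $f_\ell$ be the forward Duhamel integral of $F\mathbf 1_{\{\ell/2<d\le\ell\}}$. This source vanishes for $\tau>\ell^2$ and is bounded by $C\ell^{q-2}(\ell^2/\tau)^\theta\jp{x/\ell}^{-6}$. Since $\frac12<\theta<1$, the heat kernel bounds give
\[
|f_\ell|\le C\ell^q\jp x^{-6},\qquad|\nabla f_\ell|\le C\ell^{q-1}(\ell^2/\tau)^{\theta-\frac12}\jp x^{-6}.
\]
In $d<\ell/2$ the function $f_\ell$ is a bounded solution of the homogeneous equation. It is thus smooth there up to $\tau=0$, and its derivatives of degree $j$ are $O(\ell^{q-j})$ in $d\le\ell/4$.

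For $|\alpha|\le n$, choose $\varphi_\alpha$ with Fourier transform in $C_c^\infty$, such that $\partial^{\alpha'}\varphi_\alpha(0)=\delta_{\alpha\alpha'}$ for $|\alpha'|\le n$. The functions $\Phi_\alpha=e^{-\tau\Delta}\varphi_\alpha$ solve the homogeneous equation and are of Schwartz class, uniformly in $0\le\tau\le1$. They vanish to order $|\alpha|$ at $(x,\tau)=(0,0)$. Put
\[
f_\ell^\sharp=f_\ell-\sum_{|\alpha|\le n}\partial_x^\alpha f_\ell(0,0)\,\Phi_\alpha .
\]
By the equation, all derivatives of $f_\ell^\sharp$ of degree at most $n$ vanish at $(0,0)$. Consequently
\[
\jp x^6\big(|f_\ell^\sharp|+d\Lambda^{\frac12-\theta}|\nabla f_\ell^\sharp|\big)\le
\begin{cases}C\ell^q(d/\ell)^{n+1},&d\le\ell/4,\\ C\ell^q(d/\ell)^n,&d>\ell/4.\end{cases}
\]
Since $n<q<n+1$, these bounds sum over $\ell$ to at most $Cd^q$. We define $\mathcal HF=\sum_\ell f_\ell^\sharp$. Averaging this operator over the rotations in $x'$ and the reflection in $z$ gives the required symmetries. \qed

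\end{document}
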